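\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat F}
\title{An EPTAS for Vector Scheduling with Time Intervals\\
with Optimal Dependence on the Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jobs with fixed time intervals and demands for $d$ resources are to be
assigned to $r$ unrelated machines so that the peak load is minimum. Hwang
recently gave a $(1+\eps)$-approximation whose running time is
$2^{(rd/\eps)^{O(rd)}}$ times a polynomial. We give a deterministic one that
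uses $2^{O(rd\log^3(2rd)/\eps)}n^{1+o(1)}$ arithmetic operations for $n$
jobs. Under the Exponential Time Hypothesis, the dependence $2^{O(1/\eps)}$
is optimal for every fixed $r\ge2$ and $d\ge1$. This was open even for two
identical machines and one resource. We also show that the exponent is
optimal in all three parameters together, up to the factor $\log^3(2rd)$.
The algorithm combines short lists of partial assignments over a recursive
split of the time line. The lists are too coarse for their errors to be
added up, and we prove that these errors can be made to cancel.
\end{abstract}

\section{Introduction}\label{sec:intro}
In vector scheduling with time intervals, a job occupies $d$ resources of one
of $r$ machines from a given arrival time to a given departure time. Its
demands depend on the machine, and some machines may be forbidden. The goal
is to minimize the peak, the maximum load over all machines, resources, and
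times.

For $d=1$ the problem is known as offline temporary tasks assignment. With
$r$ fixed, polynomial-time approximation schemes are due to Azar, Regev,
Sgall, and Woeginger~\cite{ARSW} for identical machines and to Armon et
al.~\cite{Armon} for unrelated machines. Hwang~\cite[Theorem~1.1]{Hwang}
obtained an efficient scheme (EPTAS) for the general model, with running time
$2^{(rd/\eps)^{O(rd)}}N^{O(1)}$ on inputs of length $N$. For identical
machines and $d=1$, the exponent improves to
$O((r/\eps)^2\log(2r)\log(2r/\eps))$~\cite[Theorem~6.2]{Hwang}. The same
paper shows that the Exponential Time Hypothesis (ETH) excludes time
$2^{o(1/\eps)}N^{O(1)}$ for every fixed $r\ge2$, already in this scalar
case~\cite[Proposition~C.1]{Hwang}, and leaves the true dependence on $\eps$
open. We show that the lower bound is attained, even in the general model.

\begin{theorem}\label{thm:main}
Let $r,d\ge1$ and let $0<\eps\le1$ be rational. For $n$ interval jobs with
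nonnegative rational demands and nonempty eligibility sets, on $r$ unrelated
machines with $d$ resources, an assignment of peak at most $(1+\eps)\OPT$ can
be computed deterministically with
\[
 2^{O(rd\log^3(2rd)/\eps)}\cdot n\,2^{O(\sqrt{\log n})}
\]
arithmetic operations on rationals of $N^{O(1)}$ bits. All hidden constants
are absolute.
\end{theorem}

For fixed $r$ and $d$ this is $2^{O(1/\eps)}N^{O(1)}$ bit operations. The
dependence on $rd$ drops from doubly to singly exponential, and the bound
also improves the one for identical machines. Proposition~\ref{prop:lower}
shows that ETH forces an exponent of order $rd/\eps$, so only the factor
$\log^3(2rd)$ is left. Our constants are large, and we have not tried to
optimize them.

\paragraph*{Approach.}
We cut the time line recursively. The jobs that cross one cut are divided
into blocks of geometrically decreasing weight. For each block we compute a
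list of assignments such that every assignment agrees approximately with a
listed one at a few test times. A dynamic program then picks one entry of
each list. Demand vectors are never rounded into types, which removes one
exponential.

Relative error $\eps$ needs about $1/\eps$ tests per block. Since the number
of blocks at a cut is unbounded, this would leave a logarithmic factor in the
exponent. We therefore give light blocks far fewer tests and cancel their
errors in two ways. First, additional tests of averages make the errors of
earlier blocks a martingale, so their sum is almost constant over the time
span of the current block. Second, we move a few jobs of the current block to
push against this almost constant error. The moves occur only in the
analysis. Sections~\ref{sec:tests}--\ref{sec:dp} describe the algorithm,
Section~\ref{sec:error} bounds its error, and Section~\ref{sec:time} bounds
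its running time.

\paragraph*{Related work.}
From Hwang~\cite{Hwang} we take the scalar job weights and the deletion of
very costly machines, which extend~\cite{Armon}, as well as the weight
classes for two job orders and the dynamic program with exact restriction.
Step-function profiles at a cut were used for unsplittable flow by Bansal et
al.~\cite{BCES}, and cuts at a median breakpoint by Grandoni, M\"omke, and
Wiese~\cite{GMW}; we weight the breakpoints by age. Our lists use the
classical trimming of dynamic programs~\cite{IK,HS}, and
Lemma~\ref{lem:grid}(b) is a relative of linear grouping~\cite{FL}. Steering
a vector sum against the gradient of a potential goes back to
Blackwell~\cite{Blackwell} and Spencer~\cite{Spencer}. Cherniavskii et
al.~\cite{OpenShop} also compensate rounding errors across the levels of a
recursion, for open shop scheduling.

\section{The model}\label{sec:model}
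Let $m$ be the least power of two with $m\ge\max\{2,rd\}$. We use one
coordinate for each pair of a machine and a resource, and pad with zeros. An
eligible machine $j$ is an \emph{option} of job $i$, with demand vector
$v_{ij}\in\mathbb Q_{\ge0}^m$. For an assignment $x$ and a set $F$ of jobs,
put $x(F)=\sum_{i\in F}v_{i,x_i}$. The load at time $t$ is $x(F)$ for the set
$F$ of jobs whose half-open intervals contain $t$. The peak is the largest
entry of any load, and $\OPT$ is the least peak. For scalars $g_i$ we write
$g(F)=\sum_{i\in F}g_i$. Vectors are compared entrywise, $\one$ is the
all-ones vector, $\|\cdot\|$ is the maximum norm, and $\log$ has base two.

Ranking the endpoints, with departures first at equal times, makes them
distinct and preserves every peak~\cite[Section~2]{Hwang}. The $2n-1$
intervals between consecutive endpoints are \emph{slabs}; from now on $t$
denotes a slab. A boundary between slabs is \emph{inside} a range of slabs if
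both adjacent slabs belong to the range. It suffices to reach ratio
$1+O(\eps)$, so we assume that $1/\eps$ is a power of two and exceeds a
suitable constant.

\paragraph*{Weights and the target.}
The \emph{weight} of job $i$ is $w_i=\min_j\|v_{ij}\|_1$, and a fixed
minimizer is its \emph{default} option. Jobs of weight zero get their
defaults and are removed. Let $W(t)$ be the weight of the jobs active at $t$,
and let $\mathrm{LB}=\max_tW(t)/m$. Summing the entries of an optimal load
gives $\mathrm{LB}\le\OPT$, and the defaults give $\OPT\le m\,\mathrm{LB}$.

Until Section~\ref{sec:target}, we fix a target that is at least
$\mathrm{LB}$ and scale it to $1$. Thus $W(t)\le m$. Delete all options with
$\|v_{ij}\|_1>(m/\eps)w_i$. In an assignment of peak at most $1$, the active
jobs on deleted options weigh at most $\eps$ at any slab. Giving them their
defaults yields peak at most $1+\eps$.

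\paragraph*{Counting.}
The number of subsets of size at most $B$ of a set of size $Y$, and the
number of sequences of at most $B$ nonnegative integers with sum at most $Y$,
are both at most
\begin{equation}\label{eq:count}
 2^{O(B\log(2+Y/B))}.
\end{equation}
The function $B\log(2+Y/B)$ is increasing in $B$.

\section{Tests for two job orders}\label{sec:tests}
Let $C$ be a set of jobs with two linear orders. A \emph{prefix} is an
initial segment of a specified one of them. For values $g_i\ge0$, the
\emph{$g$-rank} $\mu_i$ is the smaller $g$-value of the two prefixes that end
with $i$. As in~\cite[Section~4]{Hwang},
\begin{equation}\label{eq:rank}
 g(\{i:\mu_i\le z\})\le2z,\qquad
 \mu_i\le g(F)\quad\text{for every prefix }F\ni i.
\end{equation}
The first bound holds because two prefixes of value at most $z$ cover the set.

A \emph{grid} is a set of prefixes that contains $\emptyset$ and $C$ in each
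order. The differences of consecutive members in one order are its
\emph{gaps}. A gap is \emph{proper} if it has at least two jobs. For a prefix
$F$, let $F^-\subseteq F\subseteq F^+$ be the nearest members in the same
order. Either $F^-=F=F^+$, or $F^+\setminus F^-$ is a proper gap.

\begin{lemma}[Subgrids]\label{lem:grid}
Let $\sigma>0$, and let $\Gamma$ be a grid whose proper gaps have $g$-value
at most $\sigma$.
\begin{itemize}
\item[(a)] There is a subgrid of size $O(1+g(C)/\sigma)$ whose proper gaps
have $g$-value at most $\sigma$.
\item[(b)] For $0<\gamma\le1$, there are a subgrid of size
$O(\gamma^{-1}\log(2+\gamma g(C)/\sigma))$ and a set
$X\subseteq\{i:g_i>0\}$ such that every prefix $F$ satisfies, in this subgrid,
\[
 g(F^+\setminus F^-)+g(F\cap X)=O(\gamma g(F)+\sigma),\qquad
 g(F^+\setminus X)\le g(F).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For (a), scan each order and merge adjacent gaps while their union has value
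at most $\sigma$. Afterwards any two adjacent gaps together exceed $\sigma$.

For (b), we may assume $\gamma\le1/8$. Let $C_h$ contain the jobs for which
$h$ is the least nonnegative integer with $\gamma\mu_i\le2^h\sigma$.
By~\eqref{eq:rank}, $g(C_h)\le2^{h+1}\sigma/\gamma$, and every prefix $F$
satisfies
\begin{equation}\label{eq:geometric}
 \sum_{h:\,C_h\cap F\ne\emptyset}2^h\sigma\le4\gamma g(F)+\sigma.
\end{equation}
For each nonempty $C_h$, apply (a) with bound $2^h\sigma$ to the function
that equals $g$ on $C_h$ and zero elsewhere. This gives a subgrid $\Gamma_h$
of size $O(1/\gamma)$. We take the union of these subgrids. If $F$ is not a
member, then $F^+\setminus F^-$ lies in a proper gap of every $\Gamma_h$.
Hence~\eqref{eq:geometric} gives
$g(F^+\setminus F^-)\le4\gamma g(F^+)+\sigma$, and so
$g(F^+\setminus F^-)\le8\gamma g(F)+2\sigma$.

For each $h$ and each order, scan the proper gaps of $\Gamma_h$. Collect the
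jobs of $C_h$ in a gap whenever their value exceeds the value collected so
far in this scan. Let $X$ consist of all collected jobs of positive value. A
scan collects at most $2^{h+1}\sigma$, so~\eqref{eq:geometric} bounds
$g(F\cap X)$. After passing a proper gap, the scan has collected at least the
value of $C_h$ in that gap. Since $F^+$ is contained in the next member of
$\Gamma_h$, this gives $g(C_h\cap F^+\setminus X)\le g(C_h\cap F)$. Now sum
over $h$.
\end{proof}

A \emph{channel} $a$ gives each option $j$ of each job $i\in C$ a rational
$a(i,j)\ge0$. Write $a_x(F)=\sum_{i\in F}a(i,x_i)$. A \emph{test} is a
channel together with a prefix. Each channel has a \emph{tolerance}
$0<\delta_a\le1$, and $y$ \emph{matches} $x$ if
$|a_y(F)-a_x(F)|\le\delta_a$ for every given test $(a,F)$.

\begin{lemma}[Lists]\label{lem:list}
Suppose there are $M$ channels, and channel $a$ has at most $B_a$ tests,
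where $B_a\ge1$. Let $V\ge2$ bound every $\sum_i\max_ja(i,j)/\delta_a$, and put
\[
 \beta=\sum_aB_a\log\Bigl(2+\frac1{B_a\delta_a}\Bigr).
\]
With $2^{O(\beta)}(\beta V\log 2n)^{O(M)}m|C|$ operations one can list
$2^{O(\beta)}$ assignments of $C$ such that every $x$ with $a_x(C)\le2$ for
all $a$ is matched by a listed assignment.
\end{lemma}
The list is built by splitting $C$ recursively in both orders. The precision
must grow with the depth, but the number of relevant tests falls
geometrically. The details are in Appendix~\ref{app:list}.

\section{Blocks and the separator tree}\label{sec:tree}
Each node of the \emph{separator tree} has a range $P$ of slabs, its
\emph{region}, and a \emph{cut} slab in $P$. The root has all slabs, and the
nonempty parts of $P$ on the two sides of the cut are the children. The
\emph{group} of $P$ consists of the jobs whose intervals lie in $P$ and
contain the cut. The groups partition the jobs. Nodes of even depth cut at
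the middle slab, so there are at most $D=2\lceil\log2n\rceil$ levels.
Section~\ref{sec:marks} defines the cuts at odd depth.

Order each group by increasing arrival and by decreasing departure. Its
active jobs are a prefix of the first order up to the cut, and of the second
order after it.

\subsection{Blocks and scales}
Let $\ell_0=c\log m$ for a large integer constant $c$, and let
$L=\max\{\ell_0,\lceil\log(D/\eps)\rceil\}$. Split each group by its
$w$-ranks $\mu_i$. The jobs with $\mu_i>2^{-\ell_0}$ form the \emph{head
block}, of \emph{class} $\ell_0$. For $\ell_0<\ell\le L$, the jobs with
$2^{-\ell}<\mu_i\le2^{1-\ell}$ form the \emph{tail block} of class $\ell$.
Empty blocks are omitted. The remaining jobs are \emph{negligible} and get
their defaults. By~\eqref{eq:rank}, they add at most $2^{1-L}D\le2\eps$ to
any load.

The following parameters depend on the class $\ell$:
\begin{equation}\label{eq:parameters}
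 \tau=\frac{\eps}{m2^\ell},\quad A=2^{\lfloor\ell/300\rfloor},\quad
 R=A^3,\quad E=A^6,\quad T=E^{10},\quad
 b=\max\Bigl\{T,\frac1{A\eps}\Bigr\}.
\end{equation}
We choose $c$ so that, for all $\ell\ge\ell_0$, the number $A$ is at least
$m$, at least $\ell$, and at least a sufficiently large absolute constant.
The \emph{span} of a block is the union of its intervals, and the block is
\emph{active} on its span. By~\eqref{eq:rank} and a geometric sum within each
group,
\begin{equation}\label{eq:budget}
 \sum_{C\text{ active at }t}\tau_C\le\frac{2\eps W(t)}m\le2\eps.
\end{equation}
So we can afford an error of $O(\tau)$ for each active block. Every block
weighs at most $m$, and a tail block satisfies
\begin{equation}\label{eq:tail-weight}
 R\,w(C)\le R\,2^{2-\ell}=4Rm\tau/\eps\le bE\tau.
\end{equation}

Within a block, we split the demands by their ratio to the weight. Let
$s_0=\log R$ and write $v_{ij}=\sum_sv^s_{ij}$. The \emph{base scale} $s_0$
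keeps the entries that are at most $Rw_i$. A \emph{high scale} $s$, where
$s_0<s\le\log(m/\eps)$, keeps the entries in $(2^{s-1}w_i,2^sw_i]$. We write
$x^s(F)$ for the corresponding part of $x(F)$, and use the superscript
$\circ$ for the base scale. An option is \emph{cheap} if
$v_{ij}=v^\circ_{ij}$; defaults are cheap. Throughout, $u=\ell+s$.

For each scale, apply Lemma~\ref{lem:grid}(a) to the grid of all prefixes.
This gives a grid $\Gamma^s$ whose proper gaps weigh at most $2^{-s}\tau$.
Its size is $O(2^um^2/\eps)$, which is at most $2^{2u}/\eps$. For a tail
block, $|\Gamma^\circ|=O(bE)$ by~\eqref{eq:tail-weight}. Let $F_t$ be the
prefix of jobs of the block that are active at $t$, and let $\hF^s_t$ be
$F_t^+$ in $\Gamma^s$. We abbreviate $\hF_t=\hF^\circ_t$.

\subsection{Marks and cuts}\label{sec:marks}
A block puts a \emph{mark} of scale $s$ and mass $\eps2^{-3u}$ at each
boundary where the set $\hF^s_t$ changes. It also puts an \emph{end mark} of
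mass $2^{-\ell}$ at each end of its span. The marks of one group have total
mass at most $1$. Masses grow by a factor $4/3$ with each step down the tree.
A node $P$ of odd depth cuts at a slab adjacent to a weighted median of the
marks of its strict ancestors inside $P$, or at the middle slab if there are
none. At most half of their mass then lies inside either child. This defines
the tree from the top down.

\begin{lemma}[Old marks]\label{lem:marks}
Let $P$ be a region. The blocks of class $\ell$ at least $15u$ levels above
$P$ have together at most $2^{-u}/\eps$ marks of scale $s$ inside $P$. Those
at least $15\ell$ levels above $P$ have no end mark inside $P$.
\end{lemma}
\begin{proof}
The marks of strict ancestors inside a region have mass at most $20$ at even
depth and at most $28$ at odd depth. This follows by induction from
$\frac43(20+1)=28$ and $\frac43(14+1)=20$. Since $(4/3)^3>2$, the marks in
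the two assertions have mass at least $\eps2^{2u}$ and $2^{4\ell}$ each,
respectively.
\end{proof}

\subsection{Families of tail blocks}\label{sec:families}
Fix a tail class $\ell$, and let $J=30\ell\ge15(\ell+s_0)$. Consider the
blocks of this class whose depths have one residue modulo $J$. If two of
their spans meet, one block is at least $J$ levels above the other. By
Lemma~\ref{lem:marks}, its span contains the whole region of the lower block.
The spans therefore form a forest under inclusion. Cut this forest after
every $T$ generations, and call the resulting trees \emph{families}.
Ancestors and descendants of a \emph{block} will always be strict and taken
within its family. If $n_\ell(t)$ blocks of class $\ell$ are active at $t$,
they belong to at most
\begin{equation}\label{eq:families}
 J+n_\ell(t)/T
\end{equation}
families, and in each family they form a path from the root.

The base-scale marks of a tail block $C$ divide its span into $O(bE)$
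\emph{cells}. Let $S_C$ consist of the first slab of each cell. The
base-scale marks of the ancestors of $C$ inside $\spn C$ are its
\emph{inherited marks}; they divide $\spn C$ into \emph{pieces}. By
Lemma~\ref{lem:marks}, the number of inherited marks is at most
\begin{equation}\label{eq:inherited}
 2^{-\ell}/\eps\le2^{-\ell}Ab\le b/T.
\end{equation}

Let $H$ be a descendant of $C$ with an inherited mark of $C$ inside $\spn H$,
and let $Q$ be a piece of $C$ that meets $S_H$. Call $S_H\cap Q$ a
\emph{sample} of $C$.

\begin{lemma}[Averages]\label{lem:averages}
For a tail block $C$ one can define at most $2Tm$ channels, each bounded by a
coordinate of $v^\circ$ and having $O(b/T)$ tests, and $O(b)$ tests for each
coordinate of $v^\circ$, with the following property. If $y$ matches $x$ on
these tests with tolerance $\delta$, then the average of
$y^\circ(\hF_t)-x^\circ(\hF_t)$ over any sample of $C$ has norm at most
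$3\delta$.
\end{lemma}
\begin{proof}
Fix a generation of descendants and a side of the cut of $C$. These
descendants have disjoint spans. By~\eqref{eq:inherited} they give at most
$2b/T$ samples, which lie in disjoint ranges of slabs. For one sample, let
$F'\subseteq F''$ be the smallest and largest of its prefixes $\hF_t$. The
average of $y^\circ(\hF_t)$ over the sample is
\[
 y^\circ(F')+\sum_{i\in F''\setminus F'}\alpha_iv^\circ_{i,y_i},
\]
where $\alpha_i$ is the fraction of its slabs with $i\in\hF_t$. Since $\hF_t$
is monotone on this side, the sets $F''\setminus F'$ of different samples are
disjoint. Put $\alpha_i=0$ outside them. For each coordinate $k$, test the
channel $\alpha_iv^\circ_{ijk}$ on all $F'$ and $F''$, and the channel
$v^\circ_{ijk}$ on all $F'$. Each average is a signed sum of three tested
values.
\end{proof}

\section{A dynamic program over candidates}\label{sec:dp}
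\subsection{Candidates and envelopes}
A \emph{plan} for a block chooses tests as follows. Channels of scale $s$
have tolerance $\delta_s=2^{-u}\tau\ge\eps2^{-3u}$.
\begin{itemize}
\item For each high scale $s$ and coordinate $k$, the channel $v^s_{ijk}$ is
tested on its own subgrid of $\Gamma^s$, of size $O(um2^{-s}/\eps)$.
\item In a head block, each channel $v^\circ_{ijk}$ is tested on its own
subgrid of $\Gamma^\circ$, of size $O(\ell_0/\eps)$.
\item In a tail block, all channels $v^\circ_{ijk}$ and one further channel
$\phi$ are tested on a common subgrid of $\Gamma^\circ$, of size $O(b)$. Here
$\phi(i,j)=0$ for cheap options and $\phi(i,j)=w_i$ for the others. The fixed
tests of Lemma~\ref{lem:averages} are added. All these channels belong to the
base scale.
\end{itemize}
The constants in these sizes are absolute and large enough for the subgrids
of Section~\ref{sec:error}. We enumerate all plans and apply
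Lemma~\ref{lem:list} to each. A plan together with an assignment $y$ on its
list is a \emph{candidate}.

The \emph{envelope} of a candidate is $f=\sum_sf^s$, where $f^s_k(t)$ is
$y^s_k(F_t^+)$ rounded up to a multiple of $\delta_s$. Here $F_t^+$ is taken
in the chosen subgrid, with one exception: for the base scale of a tail block
we use $\hF_t$. The envelope dominates the load of $y$. Each $f^s$ vanishes
outside the span, is monotone on each side of the cut, and changes only at
marks of scale $s$. We discard candidates whose envelopes have an entry
above $2$.

\begin{lemma}[Few candidates]\label{lem:candidates}
A head block has $2^{O(m\ell_0^2/\eps)}$ candidates, and a tail block has
$2^{O(m\ell b)}$. The same bounds hold for the number of plans and for
$2^\beta$. For a high scale $s$, the candidates of a block have
$2^{O(u^2m^22^{-s}/\eps)}$ different functions $f^s$.
\end{lemma}
\begin{proof}
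The bound $B$ on the number of tests of any channel is at least
$2^{-u}/\eps$; for the averaging channels use~\eqref{eq:inherited}. Both
$|\Gamma^s|$ and $1/\delta_s$ are $2^{O(u)}/\eps$. By~\eqref{eq:count}, a
channel therefore contributes $O(Bu)$ to $\beta$, to the logarithm of the
number of plans, and to the logarithm of the number of rounded value
sequences on its tests. This proves the last assertion. All high scales
together contribute $O(\ell^2m^2/(R\eps))=O(m\ell/(A\eps))$. The base scale
has $u\le2\ell$, with $O(m\ell_0/\eps)$ tests in a head block and $O(mb)$
tests in a tail block.
\end{proof}

\subsection{States and transitions}
A \emph{selection} chooses one candidate for every block. Its \emph{value} is
the largest entry, over all slabs, of the sum of the envelopes. A
\emph{state} at $P$ is a function $P\to[0,2]^m$ that is the restriction of a
sum of envelopes, one for each block strictly above $P$.

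We generate the states from the top down, starting with zero at the root. For
a state at $P$, try all choices of candidates for the blocks at $P$ and add
their envelopes. Drop the choice if an entry exceeds $2$, and otherwise
restrict the sum to each child. Equal functions are stored once. Then
evaluate from the bottom up. The value of a choice is the maximum of the
entries at the cut and the values of the child states. The value of a state
is the least value of a choice, or $\infty$ if no choice remains.

Every slab is the cut of exactly one node, and only blocks at or above this
node can be active there. The subtrees of two children have disjoint regions.
By induction, the program thus finds a selection of least value whenever that
value is at most $2$. With the negligible jobs, the resulting assignment has
peak at most this value plus $2\eps$.

\section{The error bound}\label{sec:error}
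\begin{lemma}[A good selection]\label{lem:selection}
If $\OPT\le1$, then some selection has value at most $1+O(\eps)$.
\end{lemma}
For the proof, fix an assignment $x$ of peak at most $1+\eps$ that uses no
deleted option.

\subsection{High scales and head blocks}\label{sec:high}
For each block, high scale $s$, and coordinate $k$, apply
Lemma~\ref{lem:grid}(b) to $\Gamma^s$ with $g_i=v^s_{i,x_i,k}$,
$\sigma=\tau$, and $\gamma=2^s\eps/m$. Since $\gamma/\tau=2^u$, the subgrid
has size $O(um2^{-s}/\eps)$. All plans below use these subgrids. Let $X$ be
the union of the sets from the lemma, and obtain $\bar x$ from $x$ by giving
the jobs of $X$ their defaults. A job collected for $(s,k)$ has
$w_i<2^{1-s}g_i$. As $m\le R$, every prefix $F$ of a block satisfies
\[
 w(F\cap X)\le\sum_{s>s_0}\sum_k2^{1-s}\,
 O\Bigl(\frac{2^s\eps}m\,x^s_k(F)+\tau\Bigr)
 =O\Bigl(\frac\eps m\|x(F)\|_1+\tau\Bigr).
\]
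Summing over the active blocks and using~\eqref{eq:budget} gives
\begin{equation}\label{eq:reset}
 \sum_C\bar x^\circ(F_t)\le\sum_Cx^\circ(F_t)+O(\eps)\one.
\end{equation}
The high parts do not grow, so $\bar x$ has peak at most $1+O(\eps)\le2$.

The lemma also gives $\bar x^s_k(F^+)\le x^s_k(F)$. This remains true if more
jobs move to cheap options. Hence a candidate that matches $\bar x$, or such
a modification of $\bar x$, satisfies
\begin{equation}\label{eq:high}
 \sum_{s>s_0}f^s(t)\le\sum_{s>s_0}\bigl(x^s(F_t)+2\delta_s\one\bigr)
 \le\sum_{s>s_0}x^s(F_t)+\tau\one.
\end{equation}

For a head block and each $k$, apply Lemma~\ref{lem:grid}(b) to
$\Gamma^\circ$ with $g_i=v^\circ_{i,\bar x_i,k}$, $\sigma=\tau$, and
$\gamma=\eps$. The subgrids have size $O(\ell_0/\eps)$ and complete a plan.
Select a candidate of this plan that matches $\bar x$. Then
\begin{equation}\label{eq:head}
 f^\circ(t)\le(1+O(\eps))\,\bar x^\circ(F_t)+O(\tau)\one.
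\end{equation}

\subsection{Cancellation within a family}
With only $O(b)$ tested prefixes, a tail block can have an error of order
$E\tau$. The next lemma reduces this to $O(\tau)$ per block in the sum over a
family.

\begin{lemma}[Cancellation]\label{lem:cancel}
The blocks of a family have candidates that satisfy~\eqref{eq:high} and, at
every slab $t$,
\[
 \sum_Cf^\circ_C(t)\le T\tau\one+\sum_C\Bigl(\bar x^\circ(F_t)
 +O\Bigl(\tau+\frac\eps m\|\bar x(F_t)\|_1\Bigr)\one\Bigr),
\]
where the sums run over the blocks of the family that are active at $t$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_{s_0}\le\tau/T$, and put $\Lambda=E^7\tau$ and
$\theta=E^9\tau$. We treat the blocks from the root downwards. In each block
$C$ we \emph{move} some jobs to cheap options, which turns $\bar x$ into
$x'$, and select a candidate $y$ that matches $x'$. The two resulting errors
are
\[
 \eta_C(t)=(x')^\circ(\hF_t)-\bar x^\circ(\hF_t),\qquad
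 \xi_C(t)=y^\circ(\hF_t)-(x')^\circ(\hF_t).
\]
Both change only at base-scale marks of $C$. A job of $C$ \emph{switches} at
a boundary where it enters or leaves $\hF_t$. It switches at most once inside
any region below the node of $C$.

Let $H$ be a block with ancestors $C_1,\ldots,C_{h-1}$, listed from the root.
Let $\iota(H)$ be the least $i$ such that $C_i$ has a base-scale mark inside
$\spn H$, or $h$ if there is none. A slab $t\in\spn H$ is \emph{bad for $H$}
if
\[
 \Bigl\|\sum_{i=j}^{h-1}\xi_{C_i}(t)\Bigr\|>\Lambda
 \quad\text{for some $j$ with }\iota(H)<j<h.
\]
We maintain three properties for every treated block $C$.
\begin{itemize}
\item[(I1)] $\|\xi_C(t)\|\le2E\tau$ for all $t$, and
$\|\xi_C(t)\|\le\delta$ if $t$ is bad for $C$.
\item[(I2)] The average of $\xi_C$ over any sample of $C$ has norm at most
$3\delta$.
\item[(I3)] For each region $P'$ exactly $J$ levels below the node of $C$,
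the moved jobs of $C$ and of its ancestors that switch inside $P'$ have total
$Rw$-value at most $24E^2\tau$.
\end{itemize}
Assume that they hold for the ancestors of $H$.

\paragraph*{Few cells have a bad slab.}
Choose $t$ uniformly from $S_H$. As $i$ increases, the pieces of $C_i$ induce
successively finer partitions of $S_H$, and $\xi_{C_{i'}}$ is constant on
each piece of $C_i$ for $i'<i$. For $\iota(H)<i<h$, the parts of the
partition are samples of $C_i$. By (I1) and (I2), these $\xi_{C_i}(t)$ are
therefore martingale differences of norm at most $3E\tau$, plus terms of norm
at most $3\delta$. The latter add up to at most $3\tau\le\Lambda/2$.

The Azuma--Hoeffding inequality~\cite{Azuma} says that a sum of at most $T$
real martingale differences, each bounded by $\rho$, reaches $z$ in absolute
value with probability at most $2\exp(-z^2/(2T\rho^2))$. Take $\rho=3E\tau$
and $z=\Lambda/2$. A union bound over $j$ and the coordinates shows that $t$
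is bad with probability at most $2mT\exp(-E^2/72)\le1/E$. So $S_H$ has $O(b)$
bad slabs. In a cell with no inherited mark inside, either all slabs are bad
or none is. By~\eqref{eq:inherited}, only $O(b)$ cells of $H$ contain a bad
slab.

\paragraph*{The earlier error is almost constant.}
Let $Z_H=\sum_{i<h}(\eta_{C_i}+\xi_{C_i})$. We claim that
\begin{equation}\label{eq:oscillation}
 \|Z_H(t)-Z_H(t')\|\le3\Lambda\qquad(t,t'\in\spn H).
\end{equation}
Fix $t\in\spn H$. Let $i^*$ be the last index with $\iota(H)<i^*<h$ such that
$t$ is not bad for $C_{i^*}$. The spans are nested, so
$\iota(C_{i^*})\le\iota(H)$. Hence the sum of $\xi_{C_i}(t)$ over
$\iota(H)<i<i^*$ has norm at most $\Lambda$. By (I1), the term $i^*$ has norm
at most $2E\tau$, and each later term has norm at most $\delta$. Thus the sum
over $\iota(H)<i<h$ has norm at most $\Lambda+2E\tau+\tau$. This also holds
if $i^*$ does not exist. The term $i=\iota(H)$, if present, has norm at most
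$2E\tau$, and the earlier terms are constant on $\spn H$. Finally, by (I3)
for $C_{h-1}$, the sum of the $\eta_{C_i}$ varies by at most $24E^2\tau$ on
the region of $H$. This proves~\eqref{eq:oscillation}.

\paragraph*{Prices and moves.}
We use the potential $\Psi(z)=\theta\ln\sum_k\exp(z_k/\theta)$. Its gradient
is a probability vector, and differentiating once more gives
\begin{equation}\label{eq:smooth}
 \|\nabla\Psi(z)-\nabla\Psi(z')\|_1\le2\|z-z'\|/\theta.
\end{equation}
Let $p=\nabla\Psi(Z_H(t_H))$, where $t_H$ is the cut of $H$. For $i\in H$,
let $\pi_i\le w_i$ be the least price $p\cdot v_{ij}$ of a cheap option.
Every option satisfies
\begin{equation}\label{eq:floor}
 p\cdot v^\circ_{ij}\ge\pi_i-\phi(i,j).
\end{equation}
The \emph{gain} of $i$ is $g_i=\max\{0,p\cdot v^\circ_{i,\bar x_i}-\pi_i\}$
if $Rw_i\le E\tau$, and $g_i=0$ otherwise. Then $g_i\le Rw_i$. Proper gaps of
$\Gamma^\circ$ have gain at most $\tau$, and all its gaps have gain at most
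$E\tau$.

Consider the regions exactly $J$ levels below the node of $H$. By (I3), there
is at most one in which the switching moved jobs of the ancestors have
$Rw$-value above $12E^2\tau$. Call the jobs of $H$ that switch inside this
region \emph{forbidden}. Endpoints are distinct, so exactly one gap switches
at each base-scale mark of $H$. By Lemma~\ref{lem:marks}
and~\eqref{eq:inherited}, the forbidden jobs have total gain at most
$(b/T)E\tau\le b\tau/3$. By~\eqref{eq:tail-weight}, the jobs with
$g_i<Rw_i/(3E)$ also have total gain at most $b\tau/3$. Call all other jobs
\emph{movable}.

If $g(H)<b\tau$, move nothing and let $F^*=H$ in both orders. Otherwise let
$F^*$ be the shortest prefix of gain at least $b\tau$, separately in each
order. Its movable jobs have gain at least $b\tau/3\ge E\tau$. Move a minimal
set of them with gain at least $E\tau$ to cheap options of price $\pi_i$.
This set has gain at most $2E\tau$, hence $Rw$-value at most $6E^2\tau$. The
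two orders together move at most $12E^2\tau$, and no forbidden job. So (I3)
holds for $H$, and $\|\eta_H(t)\|\le12E^2\tau$. In all cases
$g(F^*)\le2b\tau$.

\paragraph*{The plan.}
Take the union of the following subgrids of $\Gamma^\circ$.
\begin{itemize}
\item[(i)] One whose proper gaps have $Rw$-value at most $E\tau$.
\item[(ii)] For each of the two sets $F^*$, one whose proper gaps meet $F^*$
in gain at most $\tau$.
\item[(iii)] The one from Lemma~\ref{lem:grid}(b) for the values
$\phi(i,\bar x_i)$, with $\sigma=\tau$ and $\gamma=\min\{1,R\eps/m\}$.
\item[(iv)] The one formed by the prefixes $\hF_t$ of the bad slabs.
\end{itemize}
Each has size $O(b)$. For (i) and (ii) this is Lemma~\ref{lem:grid}(a), for
(iii) the size is $O(\ell+\ell m/(R\eps))$, and (iv) was bounded above. We
thus have a plan. Under $x'$, the base-scale channels have totals at most
$Rw(H)\le1$, and the others at most $2$. By Lemma~\ref{lem:list}, some listed
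$y$ matches $x'$. It satisfies~\eqref{eq:high}, and (I2) holds by
Lemma~\ref{lem:averages}.

Fix $t\in\spn H$. Let $F=\hF_t$, take $F^\pm$ in the union of the subgrids,
and put $Y=F^+\setminus F$. Then
\begin{equation}\label{eq:noise}
 \xi_H(t)=\bigl(y^\circ(F^+)-(x')^\circ(F^+)\bigr)+(x')^\circ(Y)-y^\circ(Y).
\end{equation}
The set $Y$ is empty or lies in a proper gap of each subgrid, and it is empty
if $t$ is bad. So $Rw(Y)\le E\tau$, and (I1) follows.

\paragraph*{The price of the new error.}
Every $i\in Y$ has $Rw_i\le E\tau$, and so
$p\cdot v^\circ_{i,x'_i}\le\pi_i+g_i$. With~\eqref{eq:floor}
and~\eqref{eq:noise} this gives
\[
 p\cdot\xi_H(t)\le\delta+g(Y)+\phi_y(Y).
\]
Moves do not increase $\phi$. The tests of $\phi$ and the subgrid (iii)
therefore give
\[
 \phi_y(Y)\le\phi_{\bar x}(F^+\setminus F^-)+2\delta
 =O(\gamma\phi_{\bar x}(F)+\tau)
 =O\Bigl(\frac\eps m\|\bar x(F_t)\|_1+\tau\Bigr).
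\]
The last step uses $w(F\setminus F_t)\le\tau$ and
$\phi(i,j)\le\|v_{ij}\|_1/R$.

The moves pay for $g(Y)$. Indeed, $-p\cdot\eta_H(t)$ is the gain of the moved
jobs in $F$. Take $F^*$ in the order of $F$. If $F^+\subseteq F^*$, then
$g(Y)\le\tau$ by (ii). Otherwise $F^*\subsetneq F^+$, so jobs of gain at
least $E\tau$ were moved in $F^*$. By (ii), all but $\tau$ of this gain lies
in $F$, while $g(Y)\le E\tau$. In both cases $g(Y)+p\cdot\eta_H(t)\le\tau$.
Hence $\Delta_H=\eta_H+\xi_H$ satisfies
\begin{equation}\label{eq:drift}
 p\cdot\Delta_H(t)\le O\Bigl(\tau+\frac\eps m\|\bar x(F_t)\|_1\Bigr),
 \qquad\|\Delta_H(t)\|\le13E^2\tau.
\end{equation}

\paragraph*{Summing along a path.}
By~\eqref{eq:oscillation}, the segment from $Z_H(t)$ to $Z_H(t)+\Delta_H(t)$
stays within distance $4\Lambda$ of $Z_H(t_H)$. The mean value theorem
and~\eqref{eq:smooth} give
\[
 \Psi(Z_H(t)+\Delta_H(t))-\Psi(Z_H(t))
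 \le p\cdot\Delta_H(t)+\frac{8\Lambda}\theta\,13E^2\tau
 =p\cdot\Delta_H(t)+104\tau.
\]
The left sides telescope along the path of blocks active at $t$. We have
$\Psi(0)=\theta\ln m\le T\tau$ and $\Psi(z)\ge\max_kz_k$.
So~\eqref{eq:drift} bounds every entry of $\sum_C\Delta_C(t)$ by the error
terms in the lemma. It remains to note that
\[
 f^\circ_C(t)\le\bar x^\circ(\hF_t)+\Delta_C(t)+\delta\one
 \le\bar x^\circ(F_t)+\Delta_C(t)+2\tau\one.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
Apply Lemma~\ref{lem:cancel} to every family, and fix $t$.
By~\eqref{eq:families}, the terms $T\tau$ of the families with an active
block add up to at most $\sum_\ell(JT+n_\ell(t))\tau$. This is $O(\eps)$
by~\eqref{eq:budget} and $JT\le30\ell\,2^{\ell/5}$. The other error terms of
that lemma, and those of~\eqref{eq:high} and~\eqref{eq:head}, add up to
$O(\eps)$ by~\eqref{eq:budget} and because $\bar x$ has peak at most $2$.
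By~\eqref{eq:reset}, the sum of all envelopes exceeds the load of $x$ by at
most $O(\eps)$. In particular it is at most $2$, so none of these candidates
was discarded.
\end{proof}

\section{Running time}\label{sec:time}
\subsection{Counting states and choices}
Put $\kappa=m\log^3m/\eps+\sqrt D$. If there are tail classes, then
$2^L\le2D/\eps$, and the value $A_L$ of $A$ for class $L$ satisfies
\begin{equation}\label{eq:small}
 A_L^{64}\le2^{L/4}=O(\sqrt D+1/\eps).
\end{equation}
The series $\sum_\ell\ell^3/A$ converges, and $m,L\le A_L$. Hence
\begin{equation}\label{eq:tail-sum}
 \sum_{\ell_0<\ell\le L}m\ell^2b
 \le\frac m\eps\sum_\ell\frac{\ell^2}A+A_L^{64}=O(\kappa).
\end{equation}
By Lemma~\ref{lem:candidates}, a node tries $2^{O(\kappa)}$ choices per
state.

\begin{lemma}[States]\label{lem:states}
Every region $P$ has $2^{O(\kappa)}$ states.
\end{lemma}
\begin{proof}
A state is determined by its value on the first slab and its jumps inside
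$P$. All units $\delta_s$ are powers of two and at least
$(\eps/(mD))^{O(1)}$. So the first value takes $O(m\log(mD/\eps))$ bits to
describe. This is $O(\kappa)$, because for every $M\ge1$
\begin{equation}\label{eq:absorb}
 M\log D=O(M\log2M+\sqrt D).
\end{equation}

Write the state as a sum of envelopes, and describe the jumps separately for
each class $\ell$ and scale $s$. The blocks at least $15u$ levels above $P$
jump at no more than $2^{-u}/\eps$ known boundaries, by
Lemma~\ref{lem:marks}. Their jumps are multiples of
$\delta_s\ge\eps2^{-3u}$. In each coordinate the absolute values of the jumps
sum to at most $4$, since every $f^s$ is nonnegative and monotone on $P$ and
the state is at most $2$ at both ends. By~\eqref{eq:count}, these jumps and
their signs take $O(mu2^{-u}/\eps)$ bits. The sum over $\ell$ and $s$ is
$O(m/\eps)$.

For each of the fewer than $15u$ other blocks, we name its function $f^s$ and
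use Lemma~\ref{lem:candidates}. The base scale takes $O(m\ell_0^3/\eps)$ bits
for head blocks, and $O(\kappa)$ bits for all tail blocks
by~\eqref{eq:tail-sum}. The high scales take
\[
 \sum_\ell\sum_{s>s_0}O\Bigl(\frac{u^3m^2}{2^s\eps}\Bigr)
 =\sum_\ell O\Bigl(\frac{\ell^3m^2}{A^3\eps}\Bigr)=O(1/\eps)
\]
bits.
\end{proof}

It remains to bound the factor $(\beta V\log2n)^{O(M)}$ in
Lemma~\ref{lem:list}. Every channel has
$\sum_i\max_ja(i,j)\le(m/\eps)w(C)\le m^2/\eps$, so the base has logarithm
$O(\log(mD/\eps))$. Apart from the averaging channels, a plan has
$O(m\log(m/\eps))$ channels. By~\eqref{eq:absorb}, they contribute
$O(m\log^2(m/\eps)+\sqrt D)=O(\kappa)$ to the exponent. The averaging
channels contribute $O(mTL)=O(\kappa)$ by~\eqref{eq:small}.

We store states and envelopes slab by slab. A region $P$ contains at most
$|P|$ jobs, so all work at $P$ takes $2^{O(\kappa)}|P|$ operations; see
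Appendix~\ref{app:arithmetic}. Since $\sum_P|P|\le2nD$, one target takes
$2^{O(\kappa)}n$ operations.

\subsection{Choosing the target}\label{sec:target}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm for the targets $(1+\nu\eps)\mathrm{LB}$ with
$\nu=0,\ldots,m/\eps$, and return the assignment of least peak that is found.
One target lies between $\OPT$ and $(1+\eps)\OPT$. For this target,
Lemma~\ref{lem:selection} and the dynamic program give peak at most
$(1+O(\eps))\OPT$. Dividing $\eps$ by an absolute constant at the start gives
ratio $1+\eps$. The total number of operations is $2^{O(\kappa)}n$, where
$m\le2rd$ and $D=O(\log2n)$.
\end{proof}

\paragraph*{Further directions.}
The factor $\log^3(2rd)$ comes from the head blocks alone. One logarithm
counts tests, one describes a test, and one counts the levels for which an
envelope is remembered. We do not know whether any of them is necessary. It
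is also open whether the same running time is possible under a hard budget on
assignment costs, since the moves of Section~\ref{sec:error} may raise the
cost.

\section*{AI Usage Disclosure}
The proofs and the text of this paper were produced by an AI system.

\appendix
\section{The lists for two orders}\label{app:list}
\begin{proof}[Proof of Lemma~\ref{lem:list}]
Add the test $(a,C)$ for every channel, and let $B=\sum_aB_a\le\beta$. A test
$(a,F)$ is \emph{live} in $C'\subseteq C$ if $\emptyset\ne F\cap C'\ne C'$.
Starting from $C$, split each set at a median live test of each order that
has one. This gives at most four parts, and each keeps at most half of the
live tests. So a set at depth $h$ has at most $2^{-h}B$ live tests, and the
depth is at most $1+\log B$. Leaves have no live tests.

For each set $C'$ at depth $h$ we build a list with the following property.
For every $x$ as in the lemma, some listed $y$ satisfies
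$|a_y(F\cap C')-a_x(F\cap C')|\le8^{-h}\delta_a$ for all tests. We first
build a longer list with half this error.

At an inner node, take all combinations of the lists of the parts. The error
is at most $4\cdot8^{-h-1}\delta_a$, as required. At a leaf only the $M$
totals matter. Arrange its jobs in a binary tree with at most
$K=1+\lceil\log n\rceil$ levels, and put $\zeta=8^{-h}/(2VK)$. Start from the
options of single jobs and combine lists upwards. At a node with job set
$C''$, keep one assignment for each vector of totals rounded down to
multiples of $\zeta\sum_{i\in C''}\max_ja(i,j)$, ignoring channels that
vanish on $C''$. Each level adds an error of at most $\zeta V\delta_a$, and
each list has at most $(1+1/\zeta)^M$ entries.

In both cases we now shorten the list. Delete the assignments with a total
above $3$. Keep one assignment for each vector of test values rounded down to
multiples of $8^{-h}\delta_a/2$. The required property follows.

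Let $B'_a$ be one plus the number of live tests of $a$. Along each order, the
rounded values are a nondecreasing sequence with $O(8^h/\delta_a)$ possible
values. By~\eqref{eq:count}, the logarithm of the list size is
\[
 O\Bigl(\sum_aB'_a\Bigl(h+\log\Bigl(2+\frac1{B'_a\delta_a}\Bigr)\Bigr)\Bigr)
 =O\bigl(h(2^{-h}B+M)+\beta\bigr)=O(\beta+hM).
\]
This is $O(\beta)$ at the root and $O(\beta+M\log2\beta)$ everywhere. The
work per job is polynomial in the list sizes, $B$, and $K$, and linear in its
at most $m$ options.
\end{proof}

\section{Exact arithmetic}\label{app:arithmetic}
After sorting, the ranks, blocks, grids, and marks of a group come from scans
of prefix sums. A boundary is an endpoint of only one job, so it carries at
most one mark per scale and one end mark. The weighted median at $P$, and the
samples and coefficients $\alpha_i$ of its blocks, thus take $|P|$ operations
times a polynomial in $m$, $D$, and $1/\eps$. The samples are computed once
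the whole tree is known.

The scaled demands have a common denominator of $N^{O(1)}$ bits. Each
$\alpha_i$ has denominator at most $2n$, and a channel value is a sum of at
most $n$ terms. The tolerances, and the masses of the marks, have
$O(D+\log(m/\eps))$ bits. So every number has $N^{O(1)}$ bits. The potential
$\Psi$ and the prices are never computed.

\section{A lower bound in all three parameters}\label{app:lower}
ETH~\cite{IP} states that, for some $c_0>0$, satisfiability of 3-CNF formulas
with $\nu$ variables cannot be decided in time $O(2^{c_0\nu})$.

\begin{proposition}\label{prop:lower}
Let $r,q\ge2$ and $d\ge1$ be integers with $\lfloor r/2\rfloor d\ge4$. A
3-CNF formula with at most $rdq/18$ variables can be turned, in time
polynomial in its size and $rdq$, into an instance with $r$ machines and $d$
resources that has $\OPT\le q$ if the formula is satisfiable and
$\OPT\ge q+1$ otherwise. Hence, under ETH, there is no deterministic
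$(1+\eps)$-approximation in time $2^{o(rd/\eps)}N^{O(1)}$.
\end{proposition}
The product $rdq$ may be divided among the three parameters in any way. The
finitely many pairs with $r\ge2$ and $\lfloor r/2\rfloor d\le3$ are covered
by~\cite[Proposition~C.1]{Hwang}, whose proof also stores truth values in
tracks of jobs.

\begin{proof}
A \emph{register} consists of two machines $2h-1,2h$ and one resource, so it
has an odd and an even coordinate. Reserve one register, and call its even
coordinate the \emph{dump}. The others contain at least $rd/18$ disjoint
triples. Give each triple at most $q$ variables, and put one copy of each
into each of its three registers. Let the $j$th literal of each clause use
the $j$th copy, and add two-literal clauses that make the copies equal. The
literals of any clause now lie in different registers.

Time proceeds in unit steps. Jobs with a single eligible machine let us set
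the free capacity of each coordinate in each step to any integer between $0$
and $q$. Each of the two literals of a copy has a \emph{track}, a sequence of
jobs that put one unit on either coordinate of its register. First, each copy
gets one step, in which both of its tracks begin. In every step, both
coordinates of an unreserved register have free capacity equal to the number
of its copies that have begun.

Then each clause gets two steps. The tracks of its literals pause during the
first step and resume with new jobs in the second; all other track jobs
continue. Each of its literals has a \emph{probe} job in the first step,
which puts one unit on the odd coordinate of its register or on the dump.
These two options are on different machines. The free capacity of the dump is
one less than the length of the clause.

Consider an assignment of peak at most $q$. In a step without a pause, both
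coordinates of every unreserved register are full. So the two tracks of a
copy begin on different machines. A paused track is the only one paused in
its register, so it resumes on the same machine. Call a literal true if its
track is on the odd machine. A probe can avoid the dump exactly when its
literal is true, and one probe of each clause must do so. Thus the formula is
satisfied. Conversely, a satisfying assignment places all tracks and probes
within the capacities.

Loads are integers, which gives the gap. A $(1+\eps)$-approximation with
$\eps=1/(2q)$ therefore decides formulas with $\Theta(rd/\eps)$ variables.
\end{proof}
\end{document}
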